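# Estimating exponentially small Franck-Condon weights using a quantum processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wings of a vibronic band and the rates of electron transfer are set by sums of Franck-Condon factors (FCFs) that are exponentially small. Existing quantum methods have an additive error and need exponentially many runs to resolve them. We give a polynomial-time method for strongly convex, anharmonic, non-separable surfaces with any number of modes. Its error is proportional to the Chernoff envelope of the band, so it shrinks exponentially in the red wing. We then prove, under explicit conditions at zero and at finite temperature, that the band stays within a polynomial factor of this envelope. The method therefore achieves any prescribed relative precision there. In the blue wing the same task is NP-hard.

## I. Introduction

The strength of a vibronic line is governed by its Franck-Condon factor (FCF), the squared overlap of two vibrational wavefunctions. Far from the vertical energy the overlap comes from tunnelling tails and is exponentially small. These small numbers shape the wings of a band and fix the golden-rule rate of electron transfer [1].

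Joshi *et al.* measured the FCFs of one displaced harmonic mode on an NMR processor, including values in the classically forbidden region, and raised the question of other potentials [2]. Later methods treat many harmonic modes by boson sampling [3] and anharmonic surfaces by phase estimation [4]. Ground states of convex potentials can also be prepared efficiently [5]. In the harmonic case, classical algorithms now match the precision of a boson sampler [6,7].

All these sampling methods have an additive error $\epsilon$ at a cost polynomial in $1/\epsilon$. A weight $e^{-S}$ therefore costs a time exponential in $S$. For harmonic surfaces and a thermal initial state, a closed formula avoids this cost [6,8]. For anharmonic surfaces one uses Wolynes' steepest-descent formula [9] or instanton theory [10]. These are approximations, and they can fail badly [11].

Here we prepare a state in which the rare transitions of interest are typical. We compute its normalization classically and let the processor measure what remains. The main difficulty is to show that the remainder is not itself exponentially small, which would happen if the band had a deep hole. We exclude such holes by a virial argument whose constants do not depend on the number of modes. To our knowledge, this gives the first polynomial-time method with a proven relative error for exponentially small Franck-Condon weights of many coupled anharmonic modes.

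Section II describes the method, Section III its relative precision, and Section IV concludes. The longer proofs are in the Supplementary material. The work is entirely theoretical.

## II. Theory

### A. Franck-Condon factors

We take $N$ modes with unit masses and $\hbar=1$. The two Hamiltonians are $H_j=p^2/2+V_j(x)$, where the $V_j$ are smooth and
$$1\le \nabla^2V_j(x)\le\kappa\qquad\text{for all }x\in\mathbb R^N. \tag{1}$$
No bound is placed on higher derivatives, and the surfaces need not be separable or close to harmonic. Both have minimum value zero, $V_1$ at the origin and $V_2$ at the point $b$. We are given $b$ and efficient routines for $V_j$ and $\nabla V_j$. We write $W=V_2-V_1$.

Let $|m\rangle$ and $|n'\rangle$ be the levels of $H_1$ and $H_2$, with energies $E_m$ and $E'_n$. The FCFs are $f_{m,n'}=|\langle m|n'\rangle|^2$. Let $p_m$ be the Boltzmann weights at inverse temperature $\beta\le\infty$. The line distribution $\rho$ gives weight $p_mf_{m,n'}$ to the energy $\Delta=E'_n-E_m$. Our target is the Franck-Condon weight at resolution $\sigma$,
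$$I(E)=\int e^{-(E-\Delta)^2/2\sigma^2}\,d\rho(\Delta). \tag{2}$$
Up to a known factor, this is both the band shape and the golden-rule rate for an electronic energy release $E$.

For $0\le s\le\beta$ define
$$G(s)=\int e^{-s\Delta}d\rho=\frac{\mathrm{Tr}\,[e^{-(\beta-s)H_1}e^{-sH_2}]}{\mathrm{Tr}\,e^{-\beta H_1}},\qquad d\rho_s=\frac{e^{-s\Delta}d\rho}{G(s)}. \tag{3}$$
The mean of $\rho_s$ is $M(s)=-G'(s)/G(s)$, which decreases with $s$. The centre of the band is $M(0)$. We call the interval $M(\beta)\le E\le M(0)$ the *red wing*; for electron transfer it is the Marcus normal regime. The *blue wing*, or inverted regime, is $E>M(0)$.

### B. Estimation of Franck-Condon weights

Completing the square in (2) gives, for every $s$,
$$I(E)=B_s(E)\int e^{-(E+s\sigma^2-\Delta)^2/2\sigma^2}d\rho_s(\Delta),\qquad B_s(E)=G(s)\,e^{sE+s^2\sigma^2/2}. \tag{4}$$
This is the exponential tilting of large-deviation theory [12]. It shows that $I(E)\le B(E):=\min_sB_s(E)$. The envelope $B(E)$ is the exponential factor of Wolynes' formula [9], with the broadening included.

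The distribution $\rho_s$ is the spectral distribution of
$$L=H_2(y)-H_1(x)\quad\text{in the state}\quad \Phi_s(x,y)\propto\langle x|e^{-(\beta-s)H_1/2}e^{-sH_2/2}|y\rangle. \tag{5}$$
At zero temperature one register suffices, with $L=H_2-E_0$ and $\Phi_s\propto e^{-sH_2/2}|0\rangle$. The integral in (4) is the average of
$$e^{it(E+s\sigma^2)}\langle\Phi_s|e^{-itL}|\Phi_s\rangle \tag{6}$$
over a Gaussian time $t$ of mean zero and variance $\sigma^{-2}$.

The method has three steps.

1. Compute $G(s)$ classically to relative precision. It is a ratio of log-concave path integrals [13,14].
2. Prepare $\Phi_s$ by the Grover-Rudolph construction [15]. Log-concavity makes this possible without postselection.
3. Measure (6) with one ancilla that controls $e^{-itL}$, as in the Moussa protocol [16] used in Ref. [2].

Below, "polynomial" refers to $N,\kappa,|b|,|E|,\sigma,1/\sigma$ and $1/\epsilon$, and at finite temperature also to $\beta$ and $1/\beta$.

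**Theorem 1.** *For any surfaces obeying (1), any temperature and any finite $s\in[0,\beta]$, the method returns $I(E)$ within $\epsilon B_s(E)$, with probability at least $2/3$. Its running time is polynomial in the above parameters and in $s$.*

## III. Relative precision

Fix $\theta>0$. From now on $c$ and $C$ denote positive constants that depend only on $\kappa$, $\theta$ and, when it is finite, $\beta$. At zero temperature we put
$$E_{00}=E'_0-E_0,\qquad \lambda=M(0)-E_{00},\qquad \Lambda^2=1+\langle0|\,|\nabla W|^2|0\rangle .$$
Thus $\lambda$ is the reorganization energy and the length of the red wing.

**Theorem 2.** *Suppose that one of the following holds.*

*(a) $\beta=\infty$ and $\theta\Lambda^2\le E-E_{00}\le\lambda$.*

*(b) $\beta<\infty$, $|b|^2\ge C_0N$ for a suitable $C_0(\kappa,\beta)$, and $E$ is anywhere in the red wing.*

*(c) $\beta\le3/\kappa$, $V_2(x)=V_1(x-b)$, and $E$ is anywhere in the red wing.*

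*Then*
$$\frac{c\,e^{-C/\sigma^2}}{N+|b|^2}\,B(E)\le I(E)\le B(E). \tag{7}$$
*Hence, for fixed $\kappa,\theta,\beta$ and $\sigma$, a quantum processor estimates $I(E)$ within a factor $1\pm\epsilon$ in time polynomial in $N$, $|b|$ and $1/\epsilon$.*

Case (a) allows any pair of surfaces. For identical displaced wells, as in Ref. [2], one has $\lambda\ge c(\Lambda^2-1)$ with $c$ depending only on $\kappa$. The same holds whenever $W$ is linear or quadratic, which includes frequency changes and Duschinsky mixing. For large $\lambda$, case (a) then covers all but an arbitrarily small fraction of the red wing. The weights there are exponentially small:
$$I(E)\le\exp\left[-c\,\frac{(M(0)-E)^2}{\Lambda^2+\sigma^2}\right]. \tag{8}$$

To prove the theorem, write the normalized state as $\Phi_s=e^{-u}$. Averages $\langle\cdot\rangle$ and norms $\|\cdot\|_p$ refer to the density $\Phi_s^2$, and $\|\cdot\|=\|\cdot\|_2$. For a vector field $w$ put $\nabla^*w=-\operatorname{div}w+2\nabla u\cdot w$, so that $\langle h\,\nabla^*w\rangle=\langle\nabla h\cdot w\rangle$. Let $J$ equal $+1$ on the $y$ coordinates and $-1$ on the $x$ coordinates. Then
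$$\Phi_s^{-1}L\,\Phi_s=D+\mathcal E,\qquad D=\tfrac12\nabla^*J\nabla,\qquad \mathcal E=(L\Phi_s)/\Phi_s . \tag{9}$$
The function $\mathcal E$ has the same mean and variance as $\rho_s$.

We call a function $q$ *subgaussian* if $\|q\|_p\le C\sqrt p$ for all $p\ge2$. A function or vector field has *size $R$* if its $p$-norms are at most $C(R+\sqrt p)$.

**Lemma.** *Let $R\ge1$ and let $\nabla\mathcal E$ have size $R$. Suppose that a real vector field $\xi$ has a Jacobian of operator norm at most $C$, that $\xi$ and $\nabla(\nabla^*\xi)$ have size $R$, and that*
$$\xi\cdot\nabla\mathcal E\ \ge\ cR^2-q^2+\nabla^*w \tag{10}$$
*with $q$ subgaussian and $w$ of size $R$. Then $\rho_s$ has weight at least $c/R^2$ within a distance $C$ of its mean.*

Condition (10) is a positive-commutator condition in the spirit of Mourre [17]. The lemma needs no bound on a second commutator, which is why (1) is enough.

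In each case of Theorem 2 there is an $s$ with $M(s)=E+s\sigma^2$, and this $s$ minimizes $B_s(E)$. We construct $\xi$ below, with $R^2\le C(N+|b|^2)$. The lemma and (4) then give (7).

The minimizer is at most $(M(0)-E)/\sigma^2$, and $\ln B_s$ has a polynomially bounded derivative. A classical grid search therefore finds an $s$ with $B_s\le2B$. Theorem 1, run with a polynomially smaller $\epsilon$, completes the estimate.

### A. Using the final ground state

In case (a) we take $R=\Lambda$. Supplement D shows that $\nabla\mathcal E$ has this size for every $s$. Write the ground state of $H_2$ as $e^{-U}$ and choose
$$\xi=\nabla(U-u).$$
The Hessians of $U$ and $u$ lie between $1$ and $\sqrt\kappa$, so $\nabla\xi$ is bounded. The function $e^{u-U}$ is an eigenfunction of (9) with eigenvalue $E_{00}$. This equation and its gradient read
$$\mathcal E-E_{00}=\tfrac12\nabla^*\xi+\tfrac12|\xi|^2,\qquad \nabla\mathcal E=D\xi+(\nabla^2U)\,\xi. \tag{11}$$
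Since $\xi\cdot D\xi\ge\frac12D|\xi|^2$, we obtain the Bochner-type inequality
$$\xi\cdot\nabla\mathcal E\ge|\xi|^2+\nabla^*w,\qquad w=\tfrac12(\nabla\xi)\,\xi. \tag{12}$$
Averaging (12) gives $\|\xi\|\le\|\nabla\mathcal E\|$. As $|\xi|$ is Lipschitz, both $\xi$ and $w$ have size $\Lambda$. By (11), so does $\nabla(\nabla^*\xi)=2\nabla\mathcal E-4w$.

Averaging the first equation of (11) gives $\|\xi\|^2=2[M(s)-E_{00}]\ge2\theta\Lambda^2$. The function $q=|\xi|-\|\xi\|$ is subgaussian, and $|\xi|^2\ge\frac12\|\xi\|^2-q^2$. Thus (10) holds.

The same identities give individual tunnelling FCFs.

**Corollary.** *Let $n'$ be a level of known transition energy, with $E'_n-E'_0\le k$, separated by $\gamma$ from all other levels. For fixed $\kappa$, the method gives $f_{0,n'}$ within $\epsilon f_{0,0'}$ in time $(2+\lambda)^{O(k)}\,\mathrm{poly}(N,|b|,1/\gamma,1/\epsilon)$, however small $f_{0,0'}$ is.*

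### B. Using the mean force

In cases (b) and (c) we take $R=1+|b|$. Put $\mathcal V=V_2(y)-V_1(x)$ and choose the constant field
$$\xi=\langle\nabla\mathcal V\rangle,\qquad F=|\xi|.$$
Differentiating the definition of $\mathcal E$ gives $\nabla\mathcal E=\nabla\mathcal V-D\nabla u$. Hence $\xi=\langle\nabla\mathcal E\rangle$ and
$$\xi\cdot\nabla\mathcal E=F^2+Fq+\nabla^*w,\qquad q=\frac{\xi\cdot\nabla\mathcal V}{F}-F,\qquad w=-\tfrac12J(\nabla^2u)\,\xi. \tag{13}$$
Here $q$ is Lipschitz with mean zero, and $F^2+Fq\ge(F^2-q^2)/2$. Also $\nabla(\nabla^*\xi)=2(\nabla^2u)\xi$.

The lemma therefore applies whenever $\nabla\mathcal E$ has size $R$ and $F\ge c|b|$; an additive constant can be absorbed in $q^2$. Supplement D verifies both conditions in cases (b) and (c).

### C. The blue wing

The restriction to one side of the band is necessary.

**Theorem 3.** *Let $\kappa=3$ and $\beta=\infty$, and fix $\sigma$. Approximating $I(E)$ within a factor $2^N$ in the blue wing needs $2^{N/2}/\mathrm{poly}(N)$ quantum evaluations of the potentials, even for polynomially bounded $|b|$ and $E$. If the potentials are given as programs, the task is NP-hard.*

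## IV. Conclusions

We have extended the estimation of FCFs on a quantum processor to many coupled anharmonic modes, and from additive to relative precision. The method combines a classical normalization, a log-concave state and a one-ancilla measurement. Equation (7) also shows that the exponent in Wolynes' formula is correct up to a logarithmic term, with no semiclassical limit.

The results have limits. Condition (1) excludes dissociation and double wells, and we have not optimized the polynomial cost. Theorem 1 holds for every pair of surfaces obeying (1), but we have proved relative precision only in the cases listed. We have also not shown that these cases are hard for a classical computer.

## Supplementary material

### A. Consequences of convexity

*Hessians.* A marginal of a Gaussian times a log-concave function is the marginal Gaussian times a log-concave function. The same holds with "log-convex" (Ref. [13], Theorem 4.3). Apply this to Trotter products. It shows that the Hessian of minus the logarithm of any imaginary-time kernel lies between those for harmonic wells of frequencies $1$ and $\sqrt\kappa$.

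For duration $t$, the diagonal blocks of that Hessian are thus at least $\coth t$, and its norm is at most $2\sqrt\kappa\coth t$. In the same way, including $\beta=\infty$,
$$\tanh(\beta/4)\le\nabla^2u\le\sqrt\kappa\,\coth(\beta/4),\qquad 1\le\nabla^2U\le\sqrt\kappa .$$

*Inequalities.* A probability density whose negative logarithm has Hessian at least $a>0$ satisfies [18]
$$\operatorname{Var}h\le a^{-1}\|\nabla h\|^2,\qquad \operatorname{Ent}h^2\le2a^{-1}\|\nabla h\|^2,$$
$$\|h-\langle h\rangle\|_p\le C\sqrt{p/a}\,\|\nabla h\|_p\qquad(p=1\text{ or }p\ge2). \tag{S1}$$
In particular, centred Lipschitz functions are subgaussian, and $H_1$ has a gap of at least $1$. A change of measure of relative entropy $K$ shifts the mean of a $1$-Lipschitz function by at most $\sqrt{2K/a}$.

For subgaussian $q$, the entropy inequality $c\langle q^2h^2\rangle\le\operatorname{Ent}h^2+\|h\|^2\ln\langle e^{cq^2}\rangle$ gives
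$$\|qh\|\le C(\|h\|+\|\nabla h\|). \tag{S2}$$
By Markov's inequality, anything of size $R$ is bounded pointwise by $CR+q$ with $q$ subgaussian. Likewise, by (S1), a function of mean zero whose gradient has size $R$ is bounded in modulus by $Rq+q^2$.

*The ring.* The numerator of (3) is an integral over closed paths $X_t$ that spend time $\beta-s$ on $V_1$ and time $s$ on $V_2$. Let $V_t$ be the potential at time $t$. The midpoints of the two arcs have joint density $\Phi_s^2$. Each $X_t$ has a strongly log-concave law with $a=2\tanh(\beta/2)$.

The gradient of the action averages to zero, so the mean path $\mu(t)$ obeys
$$\mu''=\mathbb E\,\nabla V_t(X_t),\qquad|\mu''-\nabla V_t(\mu)|\le\kappa\sqrt{N\coth(\beta/2)}. \tag{S3}$$
On both arcs, $\mu\cdot\nabla V_t(\mu)\ge|\mu|^2-\kappa|b||\mu|$. The maximum principle for $|\mu|^2$ then gives $|\mu|\le\kappa|b|+\kappa\sqrt{N\coth(\beta/2)}$. Therefore
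$$\mathbb E|X_t|^2\le3\kappa^2\left[|b|^2+N\coth(\beta/2)\right]. \tag{S4}$$
It follows that $|M(s)|$ and the mean of $H_1+H_2$ in $\Phi_s$ are polynomially bounded, and that $\Lambda^2\le C(N+|b|^2)$.

### B. Running the method: proof of Theorem 1

Let $\beta$ be finite at first. We call an error *negligible* if it can be made smaller than any prescribed inverse polynomial at polynomial cost.

*Time steps.* For either surface and a step $\tau$, put
$$S(x,y)=\frac{|x-y|^2}{2\tau}+\frac\tau2[V(x)+V(y)],\qquad\alpha=\frac{\kappa\tau^2}6 .$$
We claim that
$$e^{-\alpha N/2}e^{-S}\le(2\pi\tau)^{N/2}\langle x|e^{-\tau H}|y\rangle\le e^{-(1-\alpha)S}. \tag{S5}$$
By the Feynman-Kac formula, the middle term is $e^{-|x-y|^2/2\tau}\,\mathbb E\exp[-\int_0^\tau V(\ell_t+\omega_t)dt]$. Here $\ell$ is the straight path and $\omega$ is a Brownian bridge.

For the lower bound use Jensen's inequality, convexity along $\ell$, and
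$$\mathbb EV(\ell_t+\omega_t)\le V(\ell_t)+\kappa N\,t(\tau-t)/2\tau .$$
For the upper bound use $V(\ell+\omega)\ge V(\ell)+\nabla V(\ell)\cdot\omega$. The integral of $V(\ell)$ falls short of the trapezoid rule by at most $\kappa\tau|x-y|^2/12$. The integral of the linear term is Gaussian with variance at most $\tau^3\max_\ell|\nabla V|^2/12$. Since $|\nabla V|^2\le2\kappa V\le2\kappa[V(x)+V(y)]$ on $\ell$, this proves (S5).

*Normalization.* Choose $\tau$ to divide $\beta/2$, and round $s/2$ to a multiple of $\tau$. This changes $B_s$ by a negligible fraction, and (4) remains exact. Let $\mathcal S$ be the sum of the step actions around the ring, a function of $d=N\beta/\tau$ variables. Convexity gives $\mathcal S((1-\alpha)z)\le(1-\alpha)\mathcal S(z)+\alpha\mathcal S(0)$, and hence
$$\int e^{-(1-\alpha)\mathcal S}\le(1-\alpha)^{-d}e^{\alpha\mathcal S(0)}\int e^{-\mathcal S}.$$
Here $\alpha d=\kappa N\beta\tau/6$ and $\mathcal S(0)\le\beta\kappa|b|^2/2$. By (S5), replacing the exact kernels by $(2\pi\tau)^{-N/2}e^{-S}$ changes the traces in (3) by a negligible fraction. It also changes the law of the ring negligibly in total variation.

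We use the following special case of log-concave integration [14]. Suppose that $1/K\le\nabla^2\mathcal S\le K$ and $|\nabla\mathcal S(0)|\le K$. Let $Q$ be a product of intervals, possibly infinite, each of length at least $1/K$ and meeting $[-K,K]$. Then $\int_Qe^{-\mathcal S}$ can be computed to relative error $1/K$, with failure probability $2^{-K}$, in time $\mathrm{poly}(d,K)$.

Our action has Hessian between $\tau$ and $4/\tau+\kappa\tau$, so this gives $G(s)$.

*The state.* Divide a box of polynomial side into cubic cells of inverse-polynomial side $h$. By (S4), the mass outside the box is negligible. The Poincaré inequality on each cell shows that replacing $\Phi_s$ by its root mean square on each cell costs at most $h\|\nabla\Phi_s\|_{L^2}$.

The Grover-Rudolph circuit prepares the resulting state one qubit at a time. Each rotation angle is determined by a ratio of two integrals $\int_Qe^{-\mathcal S}$. We fix the random bits of the integration routine in advance. Taking $K$ much larger than the number of qubits makes it succeed for all dyadic boxes at once, with high probability. It can then be run reversibly, and the prepared state has negligible error.

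*The evolution.* Let $T=e^{-\tau V/2}e^{-\tau p^2/2}e^{-\tau V/2}$ and $S_0=|x-y|^2/2\tau$. For $\alpha N\le1/2$,
$$e^{-(1-\alpha)S}-e^{-S}\le\alpha(S_0+1)e^{-(1-\alpha)S_0}.$$
Thus (S5) and the Schur test give $\|T-e^{-\tau H}\|_{\rm op}=O(\kappa N\tau^2)$.

Replace $e^{-\tau V/2}$ by its values at the cell centres, and by zero outside the box. It is $\sqrt{\kappa\tau}$-Lipschitz and has Gaussian decay. Also compress $e^{-\tau p^2/2}$ to functions constant on cells, which costs at most $h/\sqrt\tau$ in norm. For a fine enough mesh and a large enough box, the resulting matrix $\tilde T$ is within $\tau^2$ of $T$.

The compressed factor is an average of lattice translations with product weights. Hence $\tilde T$ is a block of an efficient unitary. Qubitization implements $e^{it\tilde T}$ to error $\epsilon$ with $O(|t|+\log(1/\epsilon))$ uses of such a unitary [19]. We can therefore evolve under $\tilde H=(1-\tilde T)/\tau$.

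For $E\ge0$ we have $|E-(1-e^{-\tau E})/\tau|\le\tau E^2/2$. Using $\min(4,z^2)\le4\sqrt{z/2}$ for $z\ge0$, we get
$$\|(e^{-it\tilde H}-e^{-itH})\Phi_s\|_{L^2}\le O(|t|\kappa N\tau)+\left[2\sqrt{|t|\tau}\,\langle\Phi_s|H|\Phi_s\rangle\right]^{1/2},$$
which is negligible. We apply this to each register. Truncating the Gaussian time at $O(\sigma^{-1}\sqrt{\log(2/\epsilon)})$ and using $O(\epsilon^{-2})$ ancilla measurements gives the integral in (4) within $O(\epsilon)$.

*Zero temperature.* The gap of $H_1$ and the bound $\mathrm{Tr}\,e^{-H_1}\le1$ give, for $\beta\ge s+1$,
$$\sum_{m\ge1}p_me^{sE_m}\le e^{(s+1)(E_0+1)-\beta},\qquad E_0\le\sqrt\kappa N/2 .$$
This bounds the contribution of the excited initial levels to both $I(E)$ and $G(s)$. Jensen's inequality gives $G(s)\ge e^{-sM(0)}$. A polynomially large $\beta$ therefore reproduces the case $\beta=\infty$ with an error that is a negligible fraction of $B_s(E)$. ∎

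### C. Excluding holes: proof of the Lemma

Shift the energy so that $\langle\mathcal E\rangle=0$. The variance of $\rho_s$ is at most $CR^2$, so Chebyshev's inequality settles the case of bounded $R$. We may thus assume that $R$ is large.

For $\eta>0$ define
$$g=g_1+ig_2=(D+\mathcal E-i\eta)^{-1}1,$$
with $g_1,g_2$ real, and put
$$X^2=\|g\|^2=\int\frac{d\rho_s}{\Delta^2+\eta^2},\qquad Y^2=\|g_2\|^2=\int\frac{\eta^2\,d\rho_s}{(\Delta^2+\eta^2)^2}.$$
We shall show that $X\gg1/R$ and $Y\ge cX$ for a constant $\eta$.

The resolvent of $L$ preserves the domain of $H_1(x)+H_2(y)$, which by (1) is that of a harmonic oscillator. This justifies the integrations by parts below and shows that $\|\nabla g\|$ is finite.

*Step 1: the gradient of $g$.* Differentiating the equation for $g$ gives
$$(D+\mathcal E-i\eta)\nabla g=-(\nabla^2u)J\nabla g-g\nabla\mathcal E .$$
The operator $D+\mathcal E$ is self-adjoint, so (S2) yields $\eta\|\nabla g\|\le C\|\nabla g\|+CRX$. For $C\le\eta\le R$, every subgaussian $q$ and every $w$ of size $R$ therefore satisfy
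$$\|\nabla g\|+\|qg\|\le CRX/\eta,\qquad\|wg\|\le CRX. \tag{S6}$$

*Step 2: a lower bound on $X$.* The function $\nabla^*\xi$ has mean zero, so $\|\nabla^*\xi\|\le CR$. Averaging (10) gives
$$cR^2\le\langle\mathcal E\,\nabla^*\xi\rangle\le CR\,\|\mathcal E\| .$$
Thus $\|\mathcal E\|\ge cR$, while (S1) gives $\|\mathcal E\|_4\le CR$. Hölder's inequality then gives $\|\mathcal E\|_1\ge cR$. Since $\mathcal E$ has mean zero, each of the events $\mathcal E\ge cR$ and $\mathcal E\le-cR$ has probability at least $c$.

Take $\eta=R^{4/5}$ and let $r=1/(\mathcal E-i\eta)$. Apply (S1) with $p=1$ to $\arctan(\mathcal E/\eta)$. This gives
$$c\le\langle|\nabla\mathcal E|\operatorname{Im}r\rangle\le CR\operatorname{Im}\langle r\rangle+C/\eta,$$
so $\operatorname{Im}\langle r\rangle\ge c/R$.

Multiply the equation for $g$ by $r$ and average. Using (S6) and $X\le1/\eta$,
$$|\langle g\rangle-\langle r\rangle|=\tfrac12|\langle\nabla r\cdot J\nabla g\rangle|\le CR^2/\eta^4=CR^{-6/5}.$$
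Hence $\eta X^2=\operatorname{Im}\langle g\rangle\ge c/R$. As $X$ decreases with $\eta$,
$$X^2\ge cR^{-9/5}\qquad\text{for all }\eta\le R^{4/5}. \tag{S7}$$

*Step 3: the virial identity.* For real $h$ let $Ah=\xi\cdot\nabla h-\frac12(\nabla^*\xi)h$. Integration by parts gives
$$\langle Ah\;\mathcal Eh\rangle=-\tfrac12\langle h^2\xi\cdot\nabla\mathcal E\rangle,$$
$$\langle Ah\;Dh\rangle=\tfrac12\sum_{i,k}\langle J_{ii}\,\partial_ih\,\partial_i\xi_k\,\partial_kh\rangle-\tfrac14\langle h\,J\nabla h\cdot\nabla(\nabla^*\xi)\rangle .$$
Take $h=g_1$, which satisfies $(D+\mathcal E)g_1=1-\eta g_2$. By (S6), the second expression has modulus at most $CR^2X^2/\eta$. Therefore
$$\langle g_1^2\,\xi\cdot\nabla\mathcal E\rangle\le2|\langle Ag_1\rangle|+2\eta|\langle g_2Ag_1\rangle|+CR^2X^2/\eta. \tag{S8}$$

The first term on the right equals $|\langle g_1\nabla^*\xi\rangle|\le CRX$. For the second, choose a subgaussian $q$ with $|\xi|\le CR+q$ and $|\nabla^*\xi|\le Rq+q^2$. Then
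$$|\langle g_2Ag_1\rangle|\le(CRY+\|qg\|)(\|\nabla g\|+\|qg\|)\le\frac{CR^2X}{\eta}\left(Y+\frac X\eta\right).$$
By (10) and (S6), the left side of (S8) is at least
$$cR^2\|g_1\|^2-\|qg_1\|^2-2\|wg_1\|\|\nabla g_1\|\ge cR^2(X^2-Y^2)-CR^2X^2/\eta .$$
Combining these bounds and using $Y\le X$, we obtain
$$X\le C\left(\frac1R+Y+\frac X\eta\right).$$

*Step 4: conclusion.* Fix $\eta$ to be a large constant, so that the last term can be absorbed. By (S7), the term $1/R$ can be absorbed too. Hence $Y^2\ge cX^2$.

The region $|\Delta|>a$ contributes at most $\eta^2X^2/a^2$ to $Y^2$. For a large constant $a$ this is at most $Y^2/2$. It follows that
$$\rho_s([-a,a])\ge\eta^2Y^2/2\ge c/R^2 .\qquad∎$$

### D. Bounding the forces

*The size of $\nabla\mathcal E$.* Let $K_1$ and $K_2$ be the two kernels in (5), of durations $t_1$ and $t_2$. At zero temperature, $K_1$ is replaced by the ground state $\psi_0$ of $H_1$. Since $K_1K_2H_2-H_1K_1K_2=K_1WK_2$,
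$$\mathcal E(x,y)=\mathbb E[W(Z)\mid x,y].$$
Here $Z$ is the junction of the two arcs, with conditional density proportional to $K_1(x,Z)K_2(Z,y)$.

This density is strongly log-concave with $a=\coth t_1+\coth t_2$. A derivative of $\mathcal E$ along a unit vector is the conditional covariance of $W$ with the same derivative of $\ln[K_1(x,Z)K_2(Z,y)]$. The latter is $Ca$-Lipschitz in $Z$. The Poincaré inequality thus gives
$$|\nabla\mathcal E|^2\le C\,\mathbb E[\,|\nabla W(Z)|^2\mid x,y].$$
If an arc has zero length, this bound is immediate. As $|\nabla W|$ is $\kappa$-Lipschitz, $\nabla\mathcal E$ has size $R$ whenever $\mathbb E|\nabla W(Z)|\le CR$.

In case (b) this condition follows from (S4). In case (c) it follows from $|\nabla W|\le\kappa|b|$.

In case (a), first take $s=0$. Then $\mathcal E=W$, and (11) and (12) give $2\lambda=\|\xi\|^2\le\Lambda^2$. By the logarithmic Sobolev inequality, the entropy of $\psi_0^2$ relative to $e^{-2U}$ is at most $2\lambda$. Jensen's inequality then gives
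$$f_{0,0'}\ge e^{-2\lambda}. \tag{S9}$$
For general $s$, the density of $Z$ is $\psi_0\Phi_{2s}/\mathcal N$, where $\mathcal N=G(s)/\sqrt{G(2s)}$. The function $G(s)e^{sE_{00}}$ decreases to $f_{0,0'}$, so $\mathcal N^2\ge f_{0,0'}$. The entropies of this density relative to $\psi_0^2$ and to $\Phi_{2s}^2$ add up to $-2\ln\mathcal N\le2\lambda$. Hence
$$\mathbb E|\nabla W(Z)|\le\Lambda+C\sqrt\lambda\le C\Lambda .$$
In particular, $(\ln G)''=\operatorname{Var}\mathcal E\le C\Lambda^2$. Minimizing the resulting quadratic bound on $\ln B_s$ proves (8).

*The mean force in case (b).* By reflection symmetry, $\mu'$ vanishes at the midpoint of each arc. At the midpoint of the first arc,
$$|\mu|\le|\nabla V_1(\mu)|\le F+C\sqrt N .$$
Equation (S3) and Gronwall's inequality then give $|\mu|\le C(F+\sqrt N)$ along that arc. In the same way, $|\mu-b|\le C(F+\sqrt N)$ along the second arc. At the junction both bounds hold, so $|b|\le C(F+\sqrt N)$. For large $C_0$ this gives $F\ge c|b|$.

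*The mean force in case (c).* The case $b=0$ is trivial, so let $v=-b/|b|$. By (1), $v\cdot\nabla W\ge|b|$ everywhere. Translating the whole path from $x$ to $y$ along $v$ gives
$$v\cdot(\nabla_x+\nabla_y)\mathcal E=\mathbb E[v\cdot\nabla W(Z)]-\operatorname{Cov}\Big(W(Z),\int_0^{\beta/2}v\cdot\nabla V_t(X_t)\,dt\Big),$$
where both terms are conditioned on $x$ and $y$.

The path measure is a Brownian bridge times a log-concave factor. The Brascamp-Lieb variance inequality [13] bounds the two variances by $\kappa^2|b|^2\beta/8$ and $\kappa^2\beta^3/96$. The covariance is therefore at most $\kappa^2\beta^2|b|/\sqrt{768}\le|b|/2$ in modulus. Averaging gives $\sqrt2F\ge|b|/2$.

*The length of the red wing.* For identical displaced wells, $\langle0|\nabla V_1|0\rangle=0$ gives $\lambda\ge|b|^2/2$, while $\Lambda^2-1\le\kappa^2|b|^2$.

For $W$ of degree at most two, (11) at $s=0$ gives
$$\|\nabla W\|^2\le\big(\|D\nabla W\|+\sqrt\kappa\,\|\nabla W\|\big)\sqrt{2\lambda}.$$
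Here $D\nabla W=(\nabla^2W)\nabla u$ has norm at most $C\|\nabla^2W\|_{\rm HS}$. This is at most $C\|\nabla W\|$, because the Cramér-Rao bound shows that the covariance of $\psi_0^2$ is at least $1/(2\sqrt\kappa)$. Hence $\lambda\ge c(\Lambda^2-1)$.

*Proof of the Corollary.* Equations (11) and (12) and the Poincaré inequality give
$$\|\xi\|^2\le\langle\mathcal E\,\nabla^*\xi\rangle=2\operatorname{Var}\mathcal E-\operatorname{Cov}(|\xi|^2,\mathcal E)\le2\operatorname{Var}\mathcal E+C\|\xi\|\sqrt{\operatorname{Var}\mathcal E}.$$
Thus $-M'=\operatorname{Var}\mathcal E\ge c(M-E_{00})$, and
$$\ln\frac{G(s)e^{sE_{00}}}{f_{0,0'}}=\int_s^\infty[M(s')-E_{00}]\,ds'\le C\lambda e^{-cs}.$$
This is at most $1$ for $s=C\ln(2+\lambda)$.

Take $E=E'_n-E_0$ and an inverse-polynomial $\sigma\le1/s$ with $e^{-\gamma^2/2\sigma^2}\le\epsilon e^{-2\lambda}$. By (S9), $|I(E)-f_{0,n'}|\le\epsilon f_{0,0'}$. Also $B_s(E)\le e^{sk+3/2}f_{0,0'}$. Theorem 1 with accuracy $\epsilon e^{-sk-3/2}$ now gives the claim, after halving $\epsilon$. ∎

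### E. Hiding a search problem in the blue wing: proof of Theorem 3

Take $V_2=|x-b|^2/2$ with $|b|=N$, and let $\phi=\pi^{-N/4}e^{-|x|^2/2}$. Fix a smooth function $0\le\zeta\le1$ that is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac14,\frac14]$. For a set $\mathcal A\subseteq\{\pm1\}^N$ put
$$\chi(x)=\delta\cos(N^2x_1)\sum_{z\in\mathcal A}\prod_i\zeta(x_i-z_i),\qquad V_1=\frac{|x|^2}2+\frac{\frac12\sum_i\partial_i^2\chi-x\cdot\nabla\chi}{1+\chi}.$$
For an inverse-polynomial $\delta$, both Hessians lie between $1/2$ and $3/2$. This is (1) with $\kappa=3$ after a change of units. One evaluation of $V_1$ or $\nabla V_1$ needs one membership test for $\mathcal A$.

The positive function $\phi(1+\chi)$ is an eigenfunction of $H_1$ with energy $N/2$, so it is the ground state. All lines therefore lie at integers, and $M(0)=O(N^2)$. Consider the integers $E\in[N^4/4,3N^4/4]$, which lie in the blue wing for large $N$.

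If $\mathcal A$ is empty, the FCFs form a Poisson distribution of mean $N^2/2$. Then $I(E)\le2e^{-N^4/8}$ for all these $E$.

Otherwise, the function $r=\phi\chi$ has $L^2$ norm at least $e^{-CN}$. Its terms have disjoint supports and are products over the coordinates. Differentiating them gives
$$\|(H_2-N/2-N^4/2)\,r\|_{L^2}\le CN^2\|r\|_{L^2}.$$
By Chebyshev's inequality, most of the norm of $r$ lies in the chosen energy range. The component of $\phi$ in that range has norm at most $e^{-N^4/16}$. Hence $I(E)\ge e^{-CN}$ for one of these $E$.

Thus $O(N^4)$ approximations within a factor $2^N$ decide whether $\mathcal A$ is empty. That decision needs $\Omega(2^{N/2})$ quantum membership tests [20], and it is NP-hard when $\mathcal A$ is the solution set of a Boolean formula. ∎
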